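# A short proof of global smoothing for the Davey–Stewartson system on $\mathbb R^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Başakoğlu proved that, for $s>1/2$, the nonlinear part of an $H^s$ solution of the elliptic–elliptic Davey–Stewartson system gains $a<\min(\frac12,s-\frac12)$ derivatives, with a polynomial bound in time. We give a short, self-contained proof. One application of Cauchy–Schwarz shows that the nonlinearity itself lies locally in $L^2_tH^{s+a}$, so smoothing follows from the triangle inequality in Duhamel's formula. The proof also gives a smaller growth exponent.

## 1. Introduction

Consider the system
$$
i\partial_tu+\Delta u=c_1|u|^2u+c_2u\,\partial_{x_1}\phi,\qquad \Delta\phi=\partial_{x_1}(|u|^2),\qquad u(0)=u_0\in H^s(\mathbb R^2),
$$
with $c_1,c_2\in\mathbb R$ and $s>\frac12$. Let $B$ be the Fourier multiplier with symbol $b(\eta)=c_1+c_2\eta_1^2/|\eta|^2$, and put
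$$
S(t)=e^{it\Delta},\qquad T(f,g,h)=B(f\bar g)\,h,\qquad F(u)=T(u,u,u).
$$
Eliminating $\phi$ gives $i\partial_tu+\Delta u=F(u)$. By Hölder and Plancherel,
$$
\|T(f,g,h)\|_{L^{4/3}}\le\|b\|_\infty\|f\|_{L^4}\|g\|_{L^4}\|h\|_{L^4}. \tag{1}
$$
Since $H^s\subset L^4$ and $L^{4/3}\subset H^{-s}$, the map $T:(H^s)^3\to H^{-s}$ is continuous. A *solution* on an interval $I\ni0$ is any $u\in C(I;H^s)$ that satisfies, in $H^{-s}$,
$$
u(t)=S(t)u_0-i\int_0^tS(t-r)F(u(r))\,dr. \tag{2}
$$
This includes the solutions constructed in Strichartz or Bourgain spaces. We write $D(t)=u(t)-S(t)u_0$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

The main theorem of [1] is the following.

**Theorem A** (Başakoğlu [1, Theorem 1.1]). *Let $c_1+c_2>0$, $s>\frac12$ and $a<\min(\frac12,s-\frac12)$. Suppose that the solution obeys the a priori bound $\|u(t)\|_{H^s}\le C(\|u_0\|_{H^s})\langle t\rangle^{\beta}$. Then $D\in C(\mathbb R;H^{s+a})$ and*
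$$
\|D(t)\|_{H^{s+a}}\le C(s,a,\|u_0\|_{H^s})\,\langle t\rangle^{1+\beta(3+2/s)}.
$$

### Previous results

The proof in [1] rests on a trilinear estimate in Bourgain's $X^{s,b}$ spaces. That estimate is derived from Tao's dyadic block bounds [9] by a case analysis over frequencies, modulations and the resonance function. Continuity in time is proved separately.

For the cubic Schrödinger equation ($c_2=0$), smoothing goes back to Bourgain's bilinear refinement of the Strichartz inequality [3]; see also Keraani and Vargas [6]. Bona, Ponce, Saut and Sparber [2] gain half a derivative for $s>3/4$, using Strichartz, local smoothing and maximal function estimates. They also apply their method to Davey–Stewartson systems.

Correia, Oliveira and Silva [5, Theorem 3] obtain the larger range $s>0$, $a<\min(2s,1)$ when $c_2=0$. They reduce $X^{s,b}$ estimates to sublevel set estimates by Schur's test, and prove these by separating stationary and nonstationary regions of the phase. We do not aim at this larger range.

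### What is new

The contribution of this note is a simpler proof of Theorem A. It uses no $X^{s,b}$ spaces or dyadic decompositions, and no Strichartz, local smoothing or maximal function estimates. It does not assume a local well-posedness theory. Beyond Plancherel's theorem and Sobolev embedding, the only harmonic analysis quoted is the standard fixed-time bound
$$
\|S(t)f\|_{L^4}\le C|t|^{-1/2}\|f\|_{L^{4/3}}, \tag{3}
$$
which is needed only for uniqueness.

The proof gives slightly more than Theorem A.

**Theorem 1.** *Let $c_1,c_2\in\mathbb R$, $0\le a\le\frac12$ and $s>a+\frac12$. Every $u_0\in H^s$ has a unique maximal solution $u$, which is global if its $H^s$ norm stays bounded on bounded time intervals. On the interval of existence $I$,*
$$
F(u)\in L^2_{\rm loc}(I;H^{s+a}),\qquad D\in C^{1/2}_{\rm loc}(I;H^{s+a}).
$$
*Moreover, with $R(t)=1+\sup\{\|u(r)\|_{H^s}: r\text{ between }0\text{ and }t\}$,*
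$$
\|D(t)\|_{H^{s+a}}\lesssim(1+\|u_0\|_{L^2})^5\,\langle t\rangle\,R(t)^{1+(2+a)/s}. \tag{4}
$$

Throughout, $s$ and $a$ are as in Theorem 1, and implicit constants depend only on $s,a,c_1,c_2$. Fourier transforms are unitary.

The key step is Lemma 2 below. Its method is the Cauchy–Schwarz argument of Klainerman and Machedon [8]. For $a=0$ it is essentially the planar estimate used for Gross–Pitaevskii hierarchies by Kirkpatrick, Schlein and Staffilani [7] and by Chen and Pavlović [4]. A related Cauchy–Schwarz criterion for $X^{s,b}$ estimates appears in [5] and [9].

Our observation is that the integral which [4, 7] bound by a constant actually decays in the output frequency, and that this decay covers the whole range of Theorem A. The remaining devices are standard. Spaces like the one in Section 3 were used by Zhou [10], for example, and scaling is also used in [1].

## 2. The trilinear estimate

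**Lemma 2.** *There is $C_0=C_0(s,a,c_1,c_2)>0$ such that*
$$
\|T(S(t)f_1,S(t)f_2,S(t)f_3)\|_{L^2_t(\mathbb R;H^{s+a})}\le C_0\prod_{j=1}^3\|f_j\|_{H^s}.
$$

*Proof.* For $\xi,p,q\in\mathbb R^2$ put $\xi_1=\xi+p$, $\xi_2=\xi+p+q$ and $\xi_3=\xi+q$. Then
$$
\xi_1-\xi_2+\xi_3=\xi,\qquad |\xi_1|^2-|\xi_2|^2+|\xi_3|^2=|\xi|^2-2p\cdot q .
$$
Let $w_j=\langle\xi_j\rangle^{-2s}$ and $W=\langle\xi\rangle^{2s+2a}w_1w_2w_3$.

*Step 1: an integral bound.* We claim that for every measurable $h\ge0$, uniformly in $\xi$,
$$
\iint h(2p\cdot q)\,W\,dp\,dq\lesssim\int_{\mathbb R}h. \tag{5}
$$
Since $\langle\xi\rangle^{2s}\lesssim\sum_j\langle\xi_j\rangle^{2s}$, we have
$$
W\lesssim\langle\xi\rangle^{2a}(w_1w_3+w_2w_3+w_1w_2).
$$
Exchanging $p$ and $q$ turns the third term into the second. It therefore suffices to treat $w_jw_3$ for $j=1,2$.

Fix $q\ne0$. Then $w_3$ is independent of $p$, and $w_j=\langle p+z\rangle^{-2s}$ with $z=\xi$ or $z=\xi+q$. Use orthonormal coordinates $p=(p',p'')$ with the first axis along $q$. Since $2s>1$,
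$$
\int h(2p\cdot q)\,w_j\,dp\le\int_{\mathbb R}h(2|q|p')\,dp'\int_{\mathbb R}\langle p''+z''\rangle^{-2s}\,dp''\lesssim\frac1{|q|}\int_{\mathbb R}h .
$$
So (5) reduces to
$$
\int_{\mathbb R^2}\frac{\langle\xi\rangle^{2a}}{|q|\,\langle\xi+q\rangle^{2s}}\,dq\lesssim1. \tag{6}
$$

For $|q|\le1$ the integrand is $\lesssim1/|q|$, which is integrable. For $|q|>1$, let $m$ be the smaller and $M$ the larger of $|q|$ and $\langle\xi+q\rangle$. Then $\langle\xi\rangle\le2M$, and $M$ occurs in the denominator with exponent at least $1\ge2a$. Hence the integrand is at most a constant times
$$
m^{-\gamma}\le|q|^{-\gamma}+\langle\xi+q\rangle^{-\gamma},\qquad \gamma=1+2s-2a>2 .
$$
This proves (6), and therefore (5).

*Step 2: Cauchy–Schwarz.* By density and (1), we may assume that the $f_j$ are Schwartz functions. The spatial Fourier transform of $T(S(t)f_1,S(t)f_2,S(t)f_3)$, multiplied by $\langle\xi\rangle^{s+a}$, equals $(2\pi)^{-2}e^{-it|\xi|^2}A(t,\xi)$, where
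$$
A(t,\xi)=\langle\xi\rangle^{s+a}\iint e^{2it\,p\cdot q}\,b(-q)\,\hat f_1(\xi_1)\overline{\hat f_2(\xi_2)}\hat f_3(\xi_3)\,dp\,dq .
$$
Put $P=\prod_j\langle\xi_j\rangle^s|\hat f_j(\xi_j)|$. Fix $\xi$ and a Schwartz function $\psi(t)$. Integrate in $t$ first, then apply Cauchy–Schwarz and (5) with $h=|\hat\psi|^2$:
$$
\Big|\int A(t,\xi)\overline{\psi(t)}\,dt\Big|
\lesssim\iint|\hat\psi(2p\cdot q)|\,W^{1/2}P\,dp\,dq
\lesssim\|\psi\|_{L^2}\Big(\iint P^2\,dp\,dq\Big)^{1/2}.
$$
By duality, $\int|A(t,\xi)|^2dt\lesssim\iint P^2\,dp\,dq$. Now integrate in $\xi$. The map $(\xi,p,q)\mapsto(\xi_1,\xi_2,\xi_3)$ has Jacobian $1$, so the right side becomes $\prod_j\|f_j\|_{H^s}^2$. ∎

## 3. One time step

**Lemma 3.** *Let $\rho>0$, $\|u_0\|_{H^s}\le\rho$ and $\delta=(24C_0\rho^2)^{-2}$. There is a solution on $J=[0,\delta]$ with constant $L^2$ norm such that*
$$
\|F(u)\|_{L^1(J;H^{s+a})}\le\delta^{1/2}\|F(u)\|_{L^2(J;H^{s+a})}\le\rho. \tag{7}
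$$
*Two solutions on any interval that agree at one time coincide.*

*Proof. Existence.* Let $Y\subset C(J;H^s)$ consist of the functions
$$
u(t)=S(t)f-i\int_0^tS(t-r)G(r)\,dr,\qquad f\in H^s,\quad G\in L^1(J;H^s),
$$
with norm $\|u\|_Y=\|f\|_{H^s}+\|G\|_{L^1(J;H^s)}$. This is a Banach space, because $u$ determines $f=u(0)$ and $G=(i\partial_t+\Delta)u$.

Each $u\in Y$ is a superposition of free waves. Indeed, let $\mu$ be Lebesgue measure on $J$ plus a unit mass at $0$. Put $g(0)=f$ and $g(r)=-iS(-r)G(r)$ for $r>0$. Then
$$
u(t)=\int_{[0,t]}S(t)g(r)\,d\mu(r),\qquad \|u\|_Y=\int_J\|g\|_{H^s}\,d\mu .
$$
For $u_1,u_2,u_3\in Y$, trilinearity and the inclusion $[0,t]\subset J$ give
$$
\|T(u_1,u_2,u_3)(t)\|_{H^{s+a}}\le\int_{J^3}\big\|T\big(S(t)g_1(r_1),S(t)g_2(r_2),S(t)g_3(r_3)\big)\big\|_{H^{s+a}}\,d\mu^{\otimes3}.
$$
By Minkowski's inequality and Lemma 2,
$$
\|T(u_1,u_2,u_3)\|_{L^2(J;H^{s+a})}\le C_0\prod_{j=1}^3\|u_j\|_Y. \tag{8}
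$$

Let $\Gamma u$ be the right side of (2). If $\|u\|_Y,\|v\|_Y\le2\rho$, then (8) and Cauchy–Schwarz in time give
$$
\|\Gamma u\|_Y\le\rho+8C_0\delta^{1/2}\rho^3\le2\rho,
$$
$$
\|\Gamma u-\Gamma v\|_Y\le12C_0\delta^{1/2}\rho^2\|u-v\|_Y=\tfrac12\|u-v\|_Y .
$$
So $\Gamma$ has a fixed point $u$ with $\|u\|_Y\le2\rho$, and (7) follows from (8).

*Conservation of the $L^2$ norm.* By (7), $S(-t)u(t)$ is absolutely continuous in $L^2$, with derivative $-iS(-t)F(u)$. Since $b$ is real,
$$
\frac d{dt}\|u\|_{L^2}^2=2\operatorname{Im}\int B(|u|^2)\,|u|^2\,dx=0 .
$$

*Uniqueness.* Suppose that solutions $u,v$ agree at $t_0$. Let $d(\varepsilon)$ be the supremum of $\|u(t)-v(t)\|_{L^4}$ over the times in their interval with $|t-t_0|\le\varepsilon$. Both solutions are bounded in $L^4$ near $t_0$. So (1), (3) and Duhamel's formula started at $t_0$ give $d(\varepsilon)\le C_{u,v}\,\varepsilon^{1/2}d(\varepsilon)$, and $d(\varepsilon)=0$ for small $\varepsilon$. The set where $u=v$ is thus both open and closed. ∎

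## 4. Proof of the theorems

*Proof of Theorem 1.* The equation is invariant under time translation and under $u(t)\mapsto\overline{u(-t)}$, so we consider only $t\ge0$. Iterating Lemma 3 gives the unique maximal solution, the criterion for global existence, conservation of the $L^2$ norm, and $F(u)\in L^2_{\rm loc}(I;H^{s+a})$.

By (2), for $t'<t$,
$$
\|S(-t)D(t)-S(-t')D(t')\|_{H^{s+a}}\le|t-t'|^{1/2}\|F(u)\|_{L^2([t',t];H^{s+a})}. \tag{9}
$$
The notation $D\in C^{1/2}_{\rm loc}(I;H^{s+a})$ in Theorem 1 is to be read in exactly this sense: Hölder continuity is measured along the free flow, that is, for $S(-t)D(t)$. Since $S(t)$ is a strongly continuous unitary group on $H^{s+a}$ and $D(0)=0$, (9) implies that $D\in C(I;H^{s+a})$.

To prove (4), fix $t\in I$ with $t>0$ and put $\lambda=R(t)^{1/s}\ge1$. For $f_\lambda(x)=\lambda^{-1}f(x/\lambda)$ we have $\|f_\lambda\|_{H^\sigma}=\|\langle\xi/\lambda\rangle^\sigma\hat f\|_{L^2}$. Hence
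$$
\|f_\lambda\|_{H^s}\le2^{s/2}\big(\|f\|_{L^2}+\lambda^{-s}\|f\|_{H^s}\big),\qquad
\|f\|_{H^{s+a}}\le\lambda^{s+a}\|f_\lambda\|_{H^{s+a}}. \tag{10}
$$
Because $b$ is homogeneous of degree $0$, the function $v(r,x)=\lambda^{-1}u(r/\lambda^2,x/\lambda)$ is also a solution. By (10) and conservation of the $L^2$ norm,
$$
\|v(r)\|_{H^s}\le\rho:=2^{s/2}(1+\|u_0\|_{L^2})\qquad(0\le r\le\lambda^2t).
$$
Split $[0,\lambda^2t]$ into at most $1+\lambda^2t/\delta$ intervals of length at most $\delta=(24C_0\rho^2)^{-2}$. By uniqueness, (7) applies to $v$ on each of them. Thus (10) and (2) give
$$
\|D(t)\|_{H^{s+a}}\le\lambda^{s+a}\int_0^{\lambda^2t}\|F(v(r))\|_{H^{s+a}}\,dr
\le\lambda^{s+a}\Big(1+\frac{\lambda^2t}{\delta}\Big)\rho
\lesssim\rho^5\langle t\rangle\lambda^{s+a+2}.
$$
This is (4). ∎

*Proof of Theorem A.* The case $a<0$ follows from the case $a=0$, so assume $a\ge0$. By Theorem 1 and the a priori bound, the solution is global and $D\in C(\mathbb R;H^{s+a})$.

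If $\beta<0$, conservation of the $L^2$ norm forces $u=0$. If $\beta\ge0$, then $R(t)\le(1+C(\|u_0\|_{H^s}))\langle t\rangle^\beta$, and (4) gives
$$
\|D(t)\|_{H^{s+a}}\le C(s,a,\|u_0\|_{H^s})\,\langle t\rangle^{1+\beta\left(1+\frac as+\frac2s\right)}.
$$
Since $a<s$, this exponent is at most $1+\beta(2+2/s)\le1+\beta(3+2/s)$. ∎
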